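\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{parag}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Miss}{Miss}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\ord}{ord}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathcal{V}}
\newcommand{\bG}{\mathcal{G}}
\newcommand{\bH}{\mathcal{H}}
\newcommand{\Aeul}{\mathcal{A}}
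\newcommand{\Oeul}{\mathcal{O}}
\newcommand{\BirA}{\operatorname{Bir}(\aff^2)}

\begin{document}

\title[Birational endomorphisms whose missing curves are lines]
{Birational endomorphisms of the affine plane whose missing curves are lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cassou-Nogu\`es and Daigle that lists the
birational endomorphisms of $\aff^2$ whose missing curves are simultaneously rectifiable lines.
The proof works in every characteristic and rests on unique factorization and on the degree of a
Jacobian determinant. The last section gives an elementary proof of their theorem that
automorphisms and simple affine contractions generate a factorially closed monoid.
\end{abstract}

\maketitle

Fix an algebraically closed field $\bk$ of any characteristic, and denote by $\BirA$ the monoid of
birational morphisms from the affine plane $\aff^2$ over $\bk$ to itself.
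Two of its elements are \emph{equivalent}, written $f\sim f'$, when they differ by automorphisms
of the source and of the target. A morphism equivalent to $(x,y)\mapsto(x,xy)$ is a
\emph{simple affine contraction} (SAC).
To $f\in\BirA$ one attaches two finite sets of curves: the set $\Miss(f)$ of \emph{missing curves},
which meet the image of $f$ in finitely many points, and the set $\Cont(f)$ of
\emph{contracting curves}, which $f$ sends to points.

The general theory of these morphisms is due to Daigle \cite{Dai:bir}, \cite{Dai:trees}.
Building on it, Cassou-Nogu\`es and Daigle \cite[Theorem 3.15]{CD} found normal forms for
all $f$ whose missing curves have degree one in a common coordinate system, and for two
subclasses of such $f$. Their proof is an induction on the number of blowings-up needed to
construct $f$. Its essential input is \cite[4.7]{Dai:trees}, according to which such an $f$, if not
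invertible, has a SAC as a left factor. That result belongs to Daigle's theory of local trees, a calculus of the
weighted graphs that arise in resolving singularities of curves.
We know of no other proof of the classification.

Here we prove the full classification (Theorem~\ref{main}) without blowings-up or weighted graphs,
and without quoting any result on birational endomorphisms.
Write $f=(x,y)$ with $x,y\in\bk[s,t]$, and for a point $P=(a,b)$ let $g_P=\gcd(x-a,y-b)$ in $\bk[s,t]$.
If both axes are missing curves, $P$ is the origin and $Q$ lies on neither axis, then $xy\,g_Q/g_P$ divides
the Jacobian determinant of $f$. Comparing degrees gives
\[
\deg g_P\ \ge\ \deg g_Q+2 .
\]
Hence the missing lines that avoid a point maximizing $\deg g_P$ are all parallel.
Once this is known, the normal forms are obtained by comparing exponents in prime factorizations.

Several ingredients have earlier sources.
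Lemma~\ref{basic} is an algebraic version of facts from \cite{Dai:bir}, and the ring-theoretic
notation is that of the survey \cite{CD:survey}.
The degree of the Jacobian is used in \cite[Remark 4.4]{CD} to bound the number of contracting curves;
what we add is to keep track of multiplicities.
Choosing a point of greatest multiplicity goes back to Noether's treatment of Cremona transformations.
Removing SACs by dividing one polynomial by another is the method of Shpilrain and Yu \cite{SY}.
Finally, the statements of Lemmas~\ref{parallel} and~\ref{comb} are modelled on \cite[3.10--3.14]{CD},
and the first of them is in the spirit of the Russell--Sathaye criterion for a polynomial ring \cite{RS}.

\medskip
Section~\ref{S1} recalls the configurations of curves that occur in the theorem.
Section~\ref{S2} proves the above inequality and draws from it two divisibility statements.
The classification is stated and proved in Section~\ref{S3}.
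Section~\ref{S4}, which is not needed for the classification, reproves the other principal result
of \cite{CD}, on the monoid generated by SACs and automorphisms.

\medskip
\noindent{\bf Conventions.}
Curves are irreducible, points are closed, $0\in\Nat$ and $\deg0=-\infty$.
A \emph{coordinate system} of a polynomial ring $A$ in two variables is a pair $(x,y)$ with $A=\bk[x,y]$.
A \emph{coordinate line} is the zero-set $\bZ(x)$ of a member of such a pair.
When a coordinate system has been chosen, \emph{line} means a curve of degree one in that system, and the
lines $\bZ(y-d)$ are called \emph{horizontal}.
We write $u\doteq w$ if $u/w\in\bk^*$. Primes are counted up to $\doteq$, and $\ord_e$ is the valuation
attached to a prime $e$. Items of \cite{CD} are numbered as in the arXiv version.

\section{Configurations of lines in $\aff^2$}\label{S1}

The definition and the lemma of this section come from \cite[Section 1]{CD}.
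We include a proof for completeness.

\begin{definition}
A finite set $S$ of curves in $\aff^2$ is \emph{weakly admissible} if its members are coordinate lines
and any two of them have total intersection number at most $1$ in $\aff^2$.
It is \emph{admissible} if, in addition, no point lies on three members and the graph on $S$ that joins
intersecting members is a forest.
\end{definition}

\begin{lemma}\label{config}
Let $S$ be a finite set of curves in $\aff^2$.
\begin{enumerate}
\item $S$ is weakly admissible if and only if, in some coordinate system, all its members are lines.
\item $S$ is admissible if and only if, in some coordinate system $(x,y)$, every member is $\bZ(y)$ or
of the form $\bZ(x-c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ``if'' parts are clear. Let $\bZ(G)$ be a coordinate line, with $G\in\bk[x,y]\setminus\bk[x]$ prime.
The class of $x$ in $\bk[x,y]/(G)\cong\bk[T]$ is nonconstant, so that of $y$ is integral over $\bk[x]$.
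Hence the leading coefficient of $G$ with respect to $y$ is constant, and $\deg_yG$ is the intersection
number of $\bZ(G)$ with $\bZ(x)$.

Now let $S$ be weakly admissible and nonempty, and arrange that $\bZ(x)\in S$. By the above, each member
has an equation $x-c$ or $y-p(x)$. If the second kind occurs, change $y$ so that $\bZ(y)\in S$.
Intersecting with $\bZ(y)$ then gives $\deg p\le1$ for every member of that kind. This proves (a).

Three lines with distinct directions are concurrent or form a triangle, and the sides of a parallelogram form
a cycle. So an admissible set of lines consists of parallel lines and at most one other line, which gives (b).
\end{proof}

\section{Birational extensions of polynomial rings in two variables}\label{S2}

\begin{parag}\label{dict}
We write $A\preceq B$ if $A\subseteq B$ are polynomial rings in two variables over $\bk$ with the same
field of fractions $K$. In that case, any two elements of $B$ that generate an algebra $A'\supseteq A$
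form a coordinate system of $A'$, and $A\preceq A'\preceq B$.

Let $\aff^2=\Spec B$. An element $f\in\BirA$ gives the extension $A=f^*(B)\preceq B$, and we identify $f$
with $\Spec B\to\Spec A$. To prove that $f$ is equivalent to a given polynomial map $f'$, it suffices to find
coordinate systems $(x,y)$ of $A$ and $(s,t)$ of $B$ with $(x,y)=f'(s,t)$.

Throughout this section, $A=\bk[x,y]\preceq B$ and $f:\Spec B\to\Spec A$ is the associated morphism.
A prime $e$ of $B$ is \emph{contracted} if $\bZ(e)\in\Cont(f)$, that is, if $e$ divides $x-a$ and $y-b$
for some $a,b\in\bk$. A prime $F$ of $A$ is \emph{missing} if $\bZ(F)\in\Miss(f)$, that is, if all prime
factors of $F$ in $B$ are contracted. When several subrings of $B$ are in play we say ``missing for $A$''.
For a point $P=(a,b)$ of $\Spec A$, put
\[
g_P=\gcd(x-a,\,y-b)\in B .
\]
The prime factors of $g_P$ are the primes contracted to $P$. The equations of any two distinct lines
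through $P$ generate the ideal of $P$, so their gcd in $B$ is also $g_P$.
\end{parag}

\begin{lemma}\label{basic}
\mbox{}
\begin{enumerate}
\item Let $0\ne H\in A$. Then $B\subseteq A[1/H]$ if and only if every missing prime divides $H$.
In particular, $A=B$ if there is no missing prime.
\item The missing primes and the contracted primes are two bases of the same subgroup of $K^*/\bk^*$.
In particular they are equal in number, and each contracted prime divides a missing prime.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $B\subseteq A[1/H]$, then $f$ is an isomorphism over the complement of $\bZ(H)$, so the missing curves
lie in $\bZ(H)$. Conversely, let $u/w\in B$ with $u,w$ coprime in $A$. The image of $f$ meets $\bZ(w)$ only in
the finite set $\bZ(u,w)$, so all prime factors of $w$ in $A$ are missing.

(b) Each family is independent, by unique factorization, and each missing prime is a product of contracted
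primes. Let $e$ be a prime of $B$ dividing $x-a$ and $y-b$, and let $F$ be a prime of $A$ that is not missing.
By (a), $B$ is contained in the local ring $A_{(F)}$. One of $x-a$, $y-b$ is a unit of this ring, hence so is $e$.
Thus $e$, written as a reduced fraction over $A$, involves only missing primes.
\end{proof}

\begin{lemma}\label{prime}
Suppose that the missing primes are $x-c_1,\dots,x-c_n$ together with fewer than $n$ others.
Then some $x-c_i$ is prime in $B$.
\end{lemma}

\begin{proof}
The $x-c_i$ are pairwise coprime nonunits of $B$, and by \ref{basic}(b) they have fewer than $2n$ prime factors
altogether. So $x-c_i\doteq e^m$ for some $i$ and some prime $e$ of $B$. Being prime in $A$, the element $x-c_i$
is not a proper power in $K^*/\bk^*$. Hence $m=1$.
\end{proof}

\begin{parag}\label{jac}
Choose a coordinate system $(s,t)$ of $B$, and for elements of $B$ let $\deg$ be the total degree in $s,t$.
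Define $J\in B$ by $dx\wedge dy=J\,ds\wedge dt$. Both $dx\wedge dy$ and $ds\wedge dt$ generate
$\Omega^2_{K/\bk}$, so in any characteristic
\[
J\neq0\qquad\text{and}\qquad \deg J\le\deg x+\deg y-2 .
\]
\end{parag}

\begin{proposition}\label{key}
Suppose that $x$ and $y$ are missing. If $P$ is the origin and $Q\notin\bZ(xy)$, then
$\deg g_P\ge\deg g_Q+2$.
\end{proposition}

\begin{proof}
Let $e\in B$ be prime, and suppose that $x-a=e^mu$ and $y-b=ew$, with $m\geq1$ and $u,w\in B$. Then
\[
dx\wedge dy=(me^{m-1}u\,de+e^m\,du)\wedge(w\,de+e\,dw),
\]
and $de\wedge de=0$ shows that $e^m$ divides $J$. The same holds with $x$ and $y$ exchanged.
All prime factors of $x$, $y$ and $g_Q$ are contracted, so each of these three elements divides $J$.
Now $\operatorname{lcm}(x,y)=xy/g_P$, and $g_Q$ is coprime to $xy$. Therefore
\[
\deg x+\deg y-\deg g_P+\deg g_Q\ \le\ \deg J\ \le\ \deg x+\deg y-2 . \qedhere
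\]
\end{proof}

\begin{corollary}\label{pencils}
\mbox{}
\begin{enumerate}
\item If $P$ lies on two missing lines, then $g_P$ is nonconstant.
\item There is a point $P$ such that the missing lines not containing $P$ are pairwise parallel.
\end{enumerate}
\end{corollary}

\begin{proof}
Two nonparallel lines become the axes after an affine change of coordinates, so (a) follows from \ref{key}.
For (b), choose $P$ with $\deg g_P$ maximal; this is possible because $g_P$ is constant for all but finitely many $P$.
If two nonparallel missing lines avoided $P$, then by \ref{key} their common point would contradict maximality.
\end{proof}

The next two lemmas treat the configurations allowed by \ref{pencils}(b). In both, $P$ is the origin and $g=g_P$.

\begin{lemma}\label{concurrent}
Suppose that the missing curves are lines $\bZ(\ell_1),\dots,\bZ(\ell_r)$ through $P$, with $r\ge2$.
Then some $\ell_i$ divides both $x$ and $y$ in $B$.
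\end{lemma}

\begin{proof}
Write $\ell_i=gu_i$, so that the $u_i$ are pairwise coprime. We must show that one of them is constant.
By \ref{basic}(b), $g\doteq\prod\ell_i^{n_i}$ for some integers $n_i$. Thus
\[
g^N\doteq\prod u_i^{n_i},\qquad\text{where } N+\sum n_i=1 .
\]
Suppose that each $u_i$ has a prime factor $e_i$. Then $N\ord_{e_i}(g)=n_i\ord_{e_i}(u_i)$, so each $n_i$ is zero or
has the sign of $N$. This forces $N=1$ and $n_i=0$ for all $i$. Hence $g$ is constant, contrary to \ref{pencils}(a).
\end{proof}

\begin{lemma}\label{mixed}
Suppose that each missing curve is a horizontal line or a line through $P$, that at least two of them are not
horizontal, and that at least one avoids $P$. Then $y$ divides $x$ in $B$.
\end{lemma}

\begin{proof}
Let $\bZ(\ell_1),\dots,\bZ(\ell_r)$ be the missing lines that are not horizontal. Write $\ell_i=gu_i$ and $y=gu$,
so that $u,u_1,\dots,u_r$ are pairwise coprime. We must show that $u$ is constant.
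By \ref{basic}(b),
\begin{equation}\label{monomial}
g=R(y)\prod\ell_i^{n_i}
\end{equation}
for some integers $n_i$ and some rational function $R$ in one variable.

Let $y-d$ be missing, with $d\ne0$, and let $\rho$ be the order of $R$ at $d$.
By \ref{pencils}(a), some prime $e_i$ is contracted to the common point of $\bZ(\ell_i)$ and $\bZ(y-d)$.
It divides neither $g$ nor any $\ell_j$ with $j\ne i$, so \eqref{monomial} gives
\[
0=\rho\ord_{e_i}(y-d)+n_i\ord_{e_i}(\ell_i).
\]
Hence the $n_i$ are all positive, all negative or all zero. Put $\epsilon=1$ in the first case and
$\epsilon=-1$ in the other two. Then \eqref{monomial} becomes
\[
g^\tau w=R(y)^{-\epsilon},\qquad\text{where }\ \tau=\sum|n_i|-\epsilon\ \text{ and }\ w=\prod u_i^{|n_i|}.
\]
Here $\tau\ge1$ because $r\ge2$, and $w$ is coprime to $u$. If $m$ is the order of $R^{-\epsilon}$ at $0$, then
\begin{equation}\label{orders}
\tau\ord_e(g)+\ord_e(w)=m\ord_e(y)\qquad\text{for each prime factor $e$ of $y$ in $B$.}
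\end{equation}

Suppose that $u$ is nonconstant. Applying \eqref{orders} to a prime factor of $u$ gives $m<\tau$.
It then follows from \eqref{orders} that every prime factor $e$ of $y$ satisfies $\ord_e(g)<\ord_e(y)$.
So every such $e$ divides $u$ and does not divide $w$, and \eqref{orders} says that $g^\tau\doteq y^m$.
Since $y$ is prime in $A$, this implies that $\tau$ divides $m$. But $m<\tau$, and $m>0$ because $g$ is nonconstant
by \ref{pencils}(a). This is a contradiction.
\end{proof}

\section{Normal forms}\label{S3}

\begin{parag}\label{families}
Fix a coordinate system of $\aff^2$. As in \cite{CD}, let $\bV$, $\bG$ and $\bH$ be the sets of morphisms of the
following three kinds, respectively:
\begin{align*}
v_\phi(x,y)&=(x,\ \phi(x)y), && 0\neq\phi\in\bk[X];\\
\gamma_M(x,y)&=(x^iy^j,\ x^ky^l), &&
M=\left(\begin{smallmatrix}i&j\\k&l\end{smallmatrix}\right),\ \ i,j,k,l\in\Nat,\ \ \det M=\pm1;\\
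h_{m,p}(x,y)&=(xy^m+p(y),\ y), && m\in\Nat,\ \ p\in\bk[Y],\ \ \deg p<m .
\end{align*}
Each set contains the identity, and $\gamma_M\circ\gamma_{M'}=\gamma_{MM'}$. We also need the two SACs
\[
\alpha_1(x,y)=(xy,\ y),\qquad \alpha_2(x,y)=\big(x(1-y),\ 1-y\big).
\]
\end{parag}

\begin{lemma}\label{parallel}
Let $A=\bk[x,y]\preceq B$, and suppose that all missing primes lie in $\bk[x]$. Then $B=\bk[x,t]$ for some $t$ satisfying
\[
y=p(x)t+q(x),\qquad p\text{ monic},\quad \deg q<\deg p .
\]
Moreover, $x-c$ is missing for every root $c$ of $p$.
\end{lemma}

\begin{proof}
In any expression $y=p(x)t+q(x)$ with $t\in B$ and $p$ monic, $p(x)$ divides the Jacobian $J$ of \ref{jac}, because
$dx\wedge dy=p(x)\,dx\wedge dt$. So we can choose such an expression with $\deg p$ maximal, and Euclidean division
lets us assume $\deg q<\deg p$. Put $A'=\bk[x,t]$.

By \ref{basic}(a), the primes missing for $A'$ lie in $\bk[x]$. If there is one, then by \ref{prime} there is one, say $x-c$,
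that is prime in $B$. It is contracted, so $t=(x-c)t'+d$ with $t'\in B$ and $d\in\bk$. This contradicts maximality.
Hence $A'=B$. Finally, if $p(c)=0$ then $x-c$ divides $y-q(c)$, so $x-c$ is missing for $A$.
\end{proof}

\begin{lemma}\label{comb}
Let $A=\bk[x,y]\preceq B$. Suppose that $y$ is missing and that all other missing primes lie in $\bk[x]$. Then
\[
(x-c,\,y)=(v\circ\gamma\circ h)(s,t)
\]
for some $c\in\bk$, some $(v,\gamma,h)\in\bV\times\bG\times\bH$ and some coordinate system $(s,t)$ of $B$.
\end{lemma}

\begin{proof}
Write $y=\phi(x)y_1$ with $y_1\in B$ and $\deg\phi$ maximal, and put $A_1=\bk[x,y_1]$.
Each prime factor of $y_1$ divides $y$, hence divides some $x-a$; so $y_1$ is missing for $A_1$.
By \ref{basic}(a), the other primes missing for $A_1$ lie in $\bk[x]$.
If there were two or more of these, one would be prime in $B$ by \ref{prime}, and would divide $y_1$ by \ref{pencils}(a).
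This contradicts maximality. So for a suitable $x_1=x-c$ we have
\[
B\subseteq\bk[x_1^{\pm1},y_1^{\pm1}]\qquad\text{and}\qquad (x_1,y)=v(x_1,y_1),\quad v\in\bV .
\]

Next write $(x_1,y_1)=\gamma(x_2,y_2)$ with $\gamma\in\bG$, $x_2,y_2\in B$ and $\deg x_2+\deg y_2$ minimal.
Then $B\subseteq\bk[x_2^{\pm1},y_2^{\pm1}]$, so only $x_2$ and $y_2$ can be missing for $\bk[x_2,y_2]$.
By minimality neither divides the other in $B$, so by \ref{concurrent} they are not both missing.
As $\bG$ contains the exchange of the coordinates, we may assume that $x_2$ is not missing.
Now \ref{parallel}, applied to the coordinate system $(y_2,x_2)$, gives $B=\bk[s,t]$ with $y_2=t$,
$x_2=st^m+p(t)$ and $\deg p<m$. That is, $(x_2,y_2)=h_{m,p}(s,t)$.
\end{proof}

\begin{theorem}[Cassou-Nogu\`es and Daigle {\cite[3.15]{CD}}]\label{main}
Let $f\in\BirA$.
\begin{enumerate}
\item $\Miss(f)$ is weakly admissible if and only if $f$ is equivalent to a morphism of one of two types:
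\begin{itemize}
\item $\alpha_i^m\circ v\circ\gamma\circ h$, with $i\in\{1,2\}$, $m\in\{0,1\}$ and $(v,\gamma,h)\in\bV\times\bG\times\bH$;
\item $(x,y)\mapsto\big(x(p(x)y+q(x)),\ p(x)y+q(x)\big)$, with $p,q\in\bk[X]$ and $p\ne0$.
\end{itemize}
\item $\Miss(f)$ is admissible if and only if $f\sim v\circ\gamma\circ h$ for some
$(v,\gamma,h)\in\bV\times\bG\times\bH$.
\item $\Miss(f)$ and $\Cont(f)$ are both admissible if and only if $f$ is equivalent to an element of $\bV\cup\bG$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A\preceq B$ be the extension given by $f$. We prove the three ``only if'' statements first.

\medskip\noindent{\bf Part (b).}
By \ref{config}(b), we can write $A=\bk[x,y]$ in such a way that each missing prime is $y$ or lies in $\bk[x]$.
If $y$ is missing, apply \ref{comb}. If not, \ref{parallel} gives $(x,y-q(x))=v_p(x,t)$ with $B=\bk[x,t]$, so that $f\sim v_p$.

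\medskip\noindent{\bf Part (a).}
In view of (b), assume that $\Miss(f)$ is not admissible.
By \ref{config}(a) and \ref{pencils}(b), there are coordinates $(x,y)$ of $A$ in which each missing curve is a
horizontal line or a line through the origin. We may assume that $y$ divides $x$ in $B$. Indeed, if all missing lines contain the
origin, this follows from \ref{concurrent} after a linear change of coordinates; otherwise it follows from \ref{mixed}.
These lemmas apply because, $\Miss(f)$ not being admissible, at least two missing lines are not horizontal
in any such coordinates.

Put $x'=x/y$ and $A'=\bk[x',y]$. The missing lines that are not horizontal have equations
\[
x-c_jy=y(x'-c_j),\qquad j=1,\dots,r,\quad r\ge2 .
\]
Each prime factor of $x'-c_j$ divides $x-c_jy$, hence divides some $y-b$; so $x'-c_j$ is missing for $A'$.
By \ref{basic}(a), any other prime missing for $A'$ has the form $y-d$. There is at most one of these, since
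by \ref{pencils}(b) the four sides of a parallelogram cannot all be missing.

If there is none, \ref{parallel} gives $B=\bk[x',t]$ and $y=p(x')t+q(x')$. As $x=x'y$, the morphism $f$ is
equivalent to one of the second type.

If $y-d$ is missing for $A'$, multiply $x$ and $y$ by a common constant so that $d\in\{0,1\}$.
Put $(i,y')=(1,y)$ if $d=0$, and $(i,y')=(2,1-y)$ if $d=1$. Applying \ref{comb} to $A'=\bk[x',y']$ gives
$(x'-c,y')=(v\circ\gamma\circ h)(s,t)$. Since $\alpha_i(x'-c,y')=(x-cy,y)$, we get $f\sim\alpha_i\circ v\circ\gamma\circ h$.

\medskip\noindent{\bf Part (c).}
If the missing curves are parallel lines, then $f\sim v_p$ as in part (b). So we may assume that the missing primes are
$y,x-c_1,\dots,x-c_n$, with $n\ge1$. Choose coordinates $(s,t)$ of $B$ such that each contracted prime is $t$ or lies in
$\bk[s]$. They cannot all lie in $\bk[s]$, because $x-c_1$ and $y$ are products of them. By \ref{basic}(b), they are
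therefore $t,s-d_1,\dots,s-d_n$.

If $n=1$, translate so that $c_1=d_1=0$. Then $x$ and $y$ are monomials in $s,t$ up to constants, and the
matrix of exponents is invertible over $\mathbb Z$ by \ref{basic}(b). So $f$ is equivalent to an element of $\bG$.

If $n\ge2$, write $x-c_1=t^{a}p_1(s)$ and $x-c_2=t^{b}p_2(s)$. These elements have the same degree in $t$ and are
coprime, so $a=b=0$ and $x\in\bk[s]$. Also $y=t^mp(s)$ for some $m\geq1$. Then
$1=[\bk(s,t):\bk(x,y)]=m\deg x$. So $(s,y)$ is a coordinate system of $A$, and $(s,y)=v_p(s,t)$.

\medskip\noindent{\bf The converses.}
We may assume that $f$ is one of the normal forms; let $(x,y)=f(s,t)$. We use \ref{basic}(a) and \ref{config} in each case.

If $f=v_\phi\circ\gamma\circ h$, inverting the three factors shows that $B\subseteq A[1/(xy\phi(x))]$, so $\Miss(f)$ is admissible.

For the other forms in (a), $x'=x/y$ belongs to $B$, and $B\subseteq\bk[x',y][1/(H_1(x')H_2(y))]$ for some nonzero
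polynomials $H_1,H_2$. For $\alpha_i\circ v\circ\gamma\circ h$ this follows from the case just treated, and for the second
type from $s=x'$ and $t=(y-q(x'))/p(x')$. Since $x'-c=(x-cy)/y$, every missing curve is a horizontal line or a line through the origin.

Finally, $B\subseteq A[1/\phi(x)]$ if $f=v_\phi$, and $B\subseteq A[1/(xy)]$ if $f\in\bG$.
By \ref{basic}(b), the contracted primes divide $\phi(s)$ in the first case and $st$ in the second.
So $\Miss(f)$ and $\Cont(f)$ are admissible.
\end{proof}

\begin{remark}
Each normal form is a composition of SACs and automorphisms (for $\gamma_M$, by the Euclidean algorithm).
Thus the factorization result \cite[4.7]{Dai:trees}, on which the original proof depends, is here a consequence of the theorem.
\end{remark}

\section{The monoid generated by simple affine contractions}\label{S4}

Denote by $\Aeul$ the monoid generated by the SACs and the automorphisms of $\aff^2$.
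Say that $A\preceq B$ is a \emph{chain} if there are rings $A=A_0\preceq\dots\preceq A_n=B$, with $n\ge0$, such that each $A_i$
($i\geq1$) equals $\bk[x,y/x]$ for some coordinate system $(x,y)$ of $A_{i-1}$.
Then $f\in\Aeul$ if and only if $f^*(B)\preceq B$ is a chain.

The following lemma is a form of the classical fact that a birational morphism of smooth surfaces factors through the
blowing-up of any fundamental point (compare \cite[V.5.3]{Har}). We prove it directly.

\begin{lemma}\label{descend}
Let $A=\bk[x,y]\preceq C\preceq B$, and suppose that $x$ divides $y$ in $B$.
If a missing curve of $A\preceq C$ contains the origin $P$, then $x$ divides $y$ in $C$.
\end{lemma}

\begin{proof}
Write $x=gu$ and $y=gw$ with $u,w$ coprime in $C$, and suppose that $u$ is nonconstant.
Then $u$ vanishes at some point of $\Spec B$. As $u$ divides $w$ in $B$, the image $Q\in\Spec C$ of that point is a
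common zero of $u$ and $w$, and it lies over $P$. The equation of the given missing curve has a prime factor in $C$ that
vanishes at $Q$. This factor is contracted to $P$, so $g(Q)=0$.

The elements $w-\lambda u$ ($\lambda\in\bk$) are pairwise coprime in $C$, so one of them has no contracted prime factor.
Let $D$ be a component of its zero-set through $Q$. Then $D$ dominates the line $L=\bZ(y-\lambda x)$.
So $L$ is not missing, and $D\to L$ is birational by \ref{basic}(a). Hence $\Oeul_{D,Q}$ dominates the valuation ring
$\Oeul_{L,P}=\bk[x]_{(x)}$ inside the same field, and the two rings are equal.
This is absurd, since $x=gu$ is a product of two nonunits of $\Oeul_{D,Q}$.
\end{proof}

\begin{theorem}[Cassou-Nogu\`es and Daigle {\cite[4.8]{CD}}]
If $f_1,f_2\in\BirA$ and $f_1\circ f_2\in\Aeul$, then $f_1\in\Aeul$ and $f_2\in\Aeul$.
\end{theorem}

\begin{proof}
We must show that if $A\preceq C\preceq B$ and there is a chain $A=A_0\preceq\dots\preceq A_n=B$, then $A\preceq C$ and
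$C\preceq B$ are chains. We use induction on $n$, the case $n=0$ being trivial.
Let $A=\bk[x,y]$ and $A_1=\bk[x,y/x]$. If $A_1\subseteq C$, the inductive hypothesis applies to $A_1\preceq C\preceq B$ and
we are done. So by \ref{descend} we may assume that no missing curve of $A\preceq C$ contains the origin.

Let $\Gamma$ be such a curve; it is also missing for $A\preceq B$.
The image of $\Spec A_i\to\Spec A_{i-1}$ contains the complement of a curve $L_i\cong\aff^1$, with $L_1=\bZ(x)$.
So $\Gamma$ is the closure of the image in $\Spec A$ of some $L_i$, and $i\ge2$ because $L_1$ contains the origin.
The map $L_i\to\Gamma$ factors through $\Spec A_1$, so it has the form $T\mapsto(a(T),a(T)b(T))$ with $a,b\in\bk[T]$.
Since $\Gamma$ avoids the origin, $a$ has no root. Thus $\Gamma=\bZ(x-c)$ with $c\ne0$.

By \ref{parallel}, $C=\bk[x,t]$ and $y=p(x)t+q(x)$ with $p(0)\ne0$. Dividing $y-q(x)$ by the linear factors of $p$, one at a time,
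shows that $A\preceq C$ is a chain. It remains to move the first SAC past this chain, as in \cite[4.6]{CD}.
Adding a constant to $t$, we may assume that $q(0)=0$. Then $x$ divides $p(x)t$ in $B$, hence divides $t$.
The ring $C_1=\bk[x,t/x]$ contains $y/x$, so $A_1\preceq C_1\preceq B$. By induction $C_1\preceq B$ is a chain, and therefore so is
$C\preceq B$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CD}
P.~Cassou-Nogu\`es and D.~Daigle, \emph{Compositions of birational endomorphisms of the affine plane},
Pacific J. Math. \textbf{272} (2014), no.~2, 353--394; arXiv:1307.3977.

\bibitem{CD:survey}
P.~Cassou-Nogu\`es and D.~Daigle, \emph{Field generators in two variables and birational endomorphisms of $\aff^2$},
arXiv:1906.08614.

\bibitem{Dai:bir}
D.~Daigle, \emph{Birational endomorphisms of the affine plane},
J. Math. Kyoto Univ. \textbf{31} (1991), no.~2, 329--358.

\bibitem{Dai:trees}
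D.~Daigle, \emph{Local trees in the theory of affine plane curves},
J. Math. Kyoto Univ. \textbf{31} (1991), no.~3, 593--634.

\bibitem{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem{RS}
P.~Russell and A.~Sathaye, \emph{On finding and cancelling variables in $k[X,Y,Z]$},
J. Algebra \textbf{57} (1979), 151--166.

\bibitem{SY}
V.~Shpilrain and J.-T.~Yu, \emph{Birational morphisms of the plane},
Proc. Amer. Math. Soc. \textbf{132} (2004), no.~9, 2511--2515.

\end{thebibliography}

\end{document}
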